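\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\Pcal{{\mathcal P}}
\def\Xcal{{\mathcal X}}
\def\gfrak{{\mathfrak g}}
\def\At{{\mathcal A t}}
\def\pt{{\scriptscriptstyle\bullet}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\diag{\operatorname{diag}}
\newcommand\hot{\mathbin{\widehat\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\baselineskip=15.5pt

\title[Characteristic forms on a character stack]{A direct construction of the characteristic forms on a character stack}
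\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated group and $G$ a complex Lie group. Biswas and Looijenga attach to an invariant polynomial of degree $n$ on the Lie algebra of $G$ a closed $H^n(\Gamma,\CC)$-valued $n$-form on the character stack, and show that these forms are universal for holomorphic families of flat bundles. We give a short proof of their theorem. The forms come from the cup powers of a single $1$-cocycle. To see that they are closed, we apply the Leibniz rule at each vertex of a simplex and add up the results.
\end{abstract}

\maketitle

\section*{Introduction}

Goldman \cite{Go} showed that an invariant quadratic form on the Lie algebra $\gfrak$ of a Lie group $G$, combined with the cup product, yields a closed $2$-form on the space of conjugacy classes of representations of a surface group in $G$. Biswas and Looijenga \cite{BL} extended this to invariant polynomials of any degree and to all finitely generated groups, and interpreted the result as a universal Chern-Weil homomorphism. The purpose of this paper is to give an elementary proof of their theorem.

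Let $G$ be a complex Lie group, and let $f:\Xcal\to S$ be a proper holomorphic submersion of complex manifolds with connected fibers. A holomorphic principal $G$-bundle $\Pcal$ on $\Xcal$ with a flat holomorphic connection $\nabla$ along the fibers of $f$ has a relative Atiyah class. Evaluating a polynomial $\Phi\in\CC[\gfrak]^G$ of degree $n$ on that class gives an $n$-form $\Psi_{(f,\Pcal,\nabla)}(\Phi)$ on $S$ with values in $R^nf_*\CC$. We recall the definition in Section \ref{sect:relative}.

For the universal counterpart, let $\Gamma$ be a finitely generated group and let $Y=\Hom(\Gamma,G)$ be its complex space of representations, which may be singular and nonreduced. Write $\Omega^n(Y)$ for the space of global sections of $\wedge^n\Omega^1_Y$. By an \emph{$n$-form on $Y$ with values in $H^n(\Gamma,\CC)$} we mean an element of
\[
\Omega^n(Y)\hot H^n(\Gamma,\CC)\,:=\,\Hom_\CC\big(H_n(\Gamma,\CC),\,\Omega^n(Y)\big)\,=\,H^n\big(\Gamma,\,\Omega^n(Y)\big),
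\]
where $\Gamma$ acts trivially on the coefficients. This is the ordinary tensor product when $H^n(\Gamma,\CC)$ has finite dimension. In general it is a completion, and that is how the tensor product in \cite{BL} has to be read (Remark \ref{rem:completion}). Such forms are multiplied by taking the wedge product in the first factor and the cup product in the second.

\begin{theorem}[{\cite[Theorem 0.1]{BL}}]\label{thm:main}
There is a homomorphism of graded $\CC$-algebras
\[
\Psi_{\Gamma,G}\,:\,\CC[\gfrak]^G\,\longrightarrow\,\bigoplus_{n\ge 0}\Omega^n(Y)\hot H^n(\Gamma,\CC)
\]
with the following properties.
\begin{enumerate}
\item[(i)] It is natural in $\Gamma$ and $G$. In particular, its values are $\Aut(\Gamma)\times G$-invariant.
\item[(ii)] Its values are annihilated by contraction with the vector fields that $\gfrak$ induces on $Y$.
\item[(iii)] Its values are closed.
\item[(iv)] It is universal: if $(f,\Pcal,\nabla)$ is as above and $\Gamma$ is the fundamental group of a fiber, then locally on $S$
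\[
\Psi_{(f,\Pcal,\nabla)}\,=\,(\rho^*\otimes\kappa^*)\circ\Psi_{\Gamma,G},
\]
where $\rho:S\to Y$ is the monodromy and $\kappa:\Xcal\to B\Gamma$ is the classifying map.
\end{enumerate}
\end{theorem}

By (i)--(iii) the forms are basic for the action of $G$, so they are closed forms on the character stack $[Y/G]$ and their pull-backs in (iv) depend only on the map from $S$ to that stack.

The difficulty lies in (iii). Goldman proves it for surfaces by the gauge theory of Atiyah and Bott \cite{AB}. In \cite{BL} it is deduced from (iv) and the Bianchi identity, after reducing to a finitely presented group and realizing that group by a compact complex manifold, either through a theorem of Taubes or by allowing a boundary. The last remark of that paper asks for a direct proof.

For $n=2$ a proof within group cohomology was given by Karshon \cite{Ka}. Weinstein \cite{We} recast it in terms of the Bott-Shulman forms on the nerve of $G$ \cite{Bo,BSS,Du}, and Jeffrey \cite{Je} and Huebschmann \cite{Hu} carried this over to polynomials of higher degree. Their method also gives (iii), and it is the shortest earlier route that we know. One puts a connection on a $G$-bundle over each $\Delta^k\times G^k$, applies the Chern-Weil theorem to its curvature, integrates over $\Delta^k$ and uses Stokes' formula. One then computes the integral for $k=n$ in order to recognize a cup power. Alekseev and Meinrenken \cite{AM} construct such forms on the nerve from a noncommutative Weil algebra instead.

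Our proof of (iii) is the calculation in Subsection \ref{subsect:closed}. It uses no auxiliary space, no connection, no Chern-Weil theory and no integration. The form is given by a group cocycle $\omega$. At a simplex one of whose vertices is $1\in\Gamma$, the Leibniz rule and the Maurer-Cartan equation compute $d\omega$. By invariance, any vertex can be moved to $1$. We thus get $n+1$ formulas for $d\omega$, and their sum is a coboundary. The cochains that occur are not new: up to constants, they are pull-backs of the Bott-Shulman forms on $G^n$ and $G^{n-1}$ (Suzuki \cite{Su} writes these out for the Chern character). What we contribute is this derivation of the relation between them, which we have not found in the literature.

The remaining assertions follow from the formal properties of the cup product and a computation of periods. We use no result of \cite{BL} or of the other papers just mentioned.

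\section{The relative Chern-Weil homomorphism}\label{sect:relative}

Throughout, we identify a homogeneous polynomial $\Phi\in\CC[\gfrak]^G$ of degree $n$ with the symmetric $n$-linear form for which $\Phi(\xi,\dots,\xi)=\Phi(\xi)$. We use matrix notation for the Maurer-Cartan forms $g^{-1}dg$ and $dg\,g^{-1}$, but $G$ need not be linear.

\subsection{The Atiyah class of a flat relative connection}

We recall the construction of \cite[\S 1.2]{BL}. Let $(f,\Pcal,\nabla)$ be as in the introduction. By a partition of unity, $\nabla$ extends to a $C^\infty$ connection $\widetilde\nabla$ of type $(1,0)$ on $\Pcal$. Let $R(\widetilde\nabla)$ be its curvature. Given $s\in S$ and a holomorphic tangent vector $w\in T_sS$, lift $w$ to a $C^\infty$ vector field $\widetilde w$ along the fiber $X_s$. Then
\begin{equation}\label{eqn:mixed}
\big(\iota_{\widetilde w}R(\widetilde\nabla)\big)\big|_{X_s}
\end{equation}
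is a $1$-form with values in the flat bundle $\ad(\Pcal)|_{X_s}$, whose local system we denote by $L_s$. As Lemma \ref{lemma:periods} will confirm, this form is closed and its class does not depend on the choices. Letting $w$ vary, we obtain the value at $s$ of the relative Atiyah class,
\[
\At_s\,\in\,T_s^*S\otimes H^1(X_s,L_s).
\]
The form $\Psi_{(f,\Pcal,\nabla)}(\Phi)$ is the section of $\Omega^n_S\otimes R^nf_*\CC$ whose value at $s$ is
\begin{equation}\label{eqn:relCW}
\Phi(\At_s^{\,n})\,\in\,\wedge^nT_s^*S\otimes H^n(X_s,\CC).
\end{equation}
That this section is holomorphic and closed will follow from Theorem \ref{thm:main}.

\subsection{Its periods}

Since (iv) is local on $S$, we may take $S$ to be a ball with coordinates $s_1,\dots,s_m$. Let $p:\widetilde\Xcal\to\Xcal$ be the universal cover, with group $\Gamma$. It restricts to a universal cover $\widetilde X_s$ of each fiber. After shrinking $S$, the submersion $p^*\Pcal\to S$ has a holomorphic section. Parallel transport along the simply connected fibers $\widetilde X_s$ turns it into a holomorphic trivialization $p^*\Pcal=\widetilde\Xcal\times G$ in which $\nabla$ is trivial. The group $\Gamma$ then acts by
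\[
\gamma(y,g)=(\gamma y,\,\rho_s(\gamma)g)\qquad (y\in\widetilde X_s),
\]
and $\rho:s\mapsto\rho_s$ is the monodromy map $S\to Y$. Put
\[
u_\gamma\,:=\,d\rho(\gamma)\,\rho(\gamma)^{-1}\,\in\,\Omega^1(S)\otimes\gfrak .
\]

The map $\kappa^*:H^1(\Gamma,\Ad\rho_s)\to H^1(X_s,L_s)$ is an isomorphism, whose inverse is given by periods: if a closed $L_s$-valued $1$-form lifts to $dh$ with $h:\widetilde X_s\to\gfrak$, then its class corresponds to the cocycle $\gamma\mapsto h(\gamma y)-h(y)$, for any $y\in\widetilde X_s$. The following lemma is a version of the familiar comparison between deformations of a flat connection and of its monodromy \cite{Go}.

\begin{lemma}\label{lemma:periods}
The form \eqref{eqn:mixed} is closed, and its class is the image under $\kappa^*$ of the class of the cocycle $\gamma\mapsto u_\gamma(w)$.
\end{lemma}

\begin{proof}
On $\widetilde\Xcal\times G$ the connection form of $\widetilde\nabla$ is $g^{-1}dg+\Ad(g^{-1})B$, where $B$ is a $\gfrak$-valued $(1,0)$-form on $\widetilde\Xcal$ that vanishes on the fibers. So $B=\sum_a b_a\,ds_a$ for certain $C^\infty$ maps $b_a:\widetilde\Xcal\to\gfrak$. The $\Gamma$-invariance of the connection form says that
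\begin{equation}\label{eqn:gauge}
\gamma^*B\,=\,\Ad(\rho(\gamma))B-u_\gamma .
\end{equation}
The curvature is $\sum_a db_a\wedge ds_a+\frac12\sum_{a,c}[b_a,b_c]\,ds_a\wedge ds_c$. Hence \eqref{eqn:mixed} lifts to $dh$, where $h=-\sum_a ds_a(w)\,b_a|_{\widetilde X_s}$. By \eqref{eqn:gauge},
\[
h(\gamma y)-h(y)\,=\,u_\gamma(w)+\big(\Ad(\rho_s(\gamma))h(y)-h(y)\big),
\]
and the last term is a coboundary.
\end{proof}

\section{The universal forms}

We compute the cohomology of a $\Gamma$-module $M$ with homogeneous cochains. These are the equivariant maps $c:\Gamma^{n+1}\to M$, with coboundary and cup product
\begin{align*}
(\delta c)(\gamma_0,\dots,\gamma_{n+1})&=\textstyle\sum_k(-1)^k c(\gamma_0,\dots,\widehat{\gamma_k},\dots,\gamma_{n+1}),\\
(c\cup c')(\gamma_0,\dots,\gamma_{n+m})&=c(\gamma_0,\dots,\gamma_n)\otimes c'(\gamma_n,\dots,\gamma_{n+m}).
\end{align*}
Recall that the cup product is graded commutative on cohomology \cite[Chapter V, \S3]{Br}. In particular, if $a\in H^1(\Gamma,M)$, then exchanging the factors of $M\otimes M$ takes $a\cup a$ to $-a\cup a$.

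\subsection{The tautological cocycle}

Each $\gamma\in\Gamma$ defines an evaluation morphism $e_\gamma:Y\to G$, and $e_{\gamma\gamma'}=e_\gamma e_{\gamma'}$. So $\Gamma$ acts on the algebra $\bigoplus_{p,q}\Omega^p(Y)\otimes\gfrak^{\otimes q}$ by letting $\gamma$ act as $\Ad(e_\gamma)$ on each factor $\gfrak$. An invariant $n$-linear form on $\gfrak$ gives a map $\Omega^p(Y)\otimes\gfrak^{\otimes n}\to\Omega^p(Y)$ that is $\Gamma$-invariant and commutes with $d$. Put
\[
\theta_\gamma\,:=\,e_\gamma^*(dg\,g^{-1})\,\in\,\Omega^1(Y)\otimes\gfrak .
\]
The product rule on $G\times G$ and the Maurer-Cartan equation on $G$ pull back to
\begin{equation}\label{eqn:MC}
\theta_{\gamma\gamma'}=\theta_\gamma+\gamma\cdot\theta_{\gamma'},\qquad
d\theta_\gamma=\tfrac12[\theta_\gamma,\theta_\gamma],
\end{equation}
and $\theta_1=0$. By the first identity, $(\gamma,\gamma')\mapsto\theta_{\gamma'}-\theta_\gamma$ is equivariant. It is therefore a $1$-cocycle, and we denote its class by $\Theta\in H^1(\Gamma,\Omega^1(Y)\otimes\gfrak)$. For $\Phi\in\CC[\gfrak]^G$ homogeneous of degree $n$ we define
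\[
\Psi_{\Gamma,G}(\Phi)\,:=\,\Phi(\Theta^n)\,\in\,H^n(\Gamma,\Omega^n(Y)).
\]
This is the class of the cocycle
\begin{equation}\label{eqn:omega}
\omega(\gamma_0,\dots,\gamma_n)\,:=\,\Phi(\theta_{\gamma_1}-\theta_{\gamma_0},\,\dots,\,\theta_{\gamma_n}-\theta_{\gamma_{n-1}}).
\end{equation}
On Zariski tangent vectors $a_1,\dots,a_n\in Z^1(\Gamma,\Ad\rho)$ at a point $\rho\in Y$ it takes the value $n!\,\Phi(a_1\cup\dots\cup a_n)$. So up to the normalization of the wedge product, its values at points are those prescribed in \cite{Go} and \cite{BL}.

\begin{proposition}\label{prop:formal}
The map $\Psi_{\Gamma,G}$ is a homomorphism of graded algebras and satisfies \textup{(i)} and \textup{(ii)}.
\end{proposition}

\begin{proof}
The class $\Theta^n\in H^n(\Gamma,\Omega^n(Y)\otimes\gfrak^{\otimes n})$ is fixed by the exchange of two adjacent factors $\gfrak$, because the cup product and the wedge product each contribute a sign. So an invariant $n$-linear form has the same value on $\Theta^n$ as its symmetrization. If $\Phi'$ has degree $m$, then the symmetrization of $\Phi\otimes\Phi'$ is $\Phi\Phi'$, and hence
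\[
(\Phi\Phi')(\Theta^{n+m})=(\Phi\otimes\Phi')(\Theta^n\cup\Theta^m)=\Phi(\Theta^n)\cup\Phi'(\Theta^m).
\]

Homomorphisms $\alpha:\Gamma'\to\Gamma$ and $\lambda:G\to G'$ induce a morphism $\mu:Y\to\Hom(\Gamma',G')$, $\rho\mapsto\lambda\rho\alpha$, and $\mu^*\theta_\gamma=\lambda_*\theta_{\alpha(\gamma)}$ for $\gamma\in\Gamma'$. So \eqref{eqn:omega} gives, for every invariant polynomial $\Phi$ on the Lie algebra of $G'$,
\[
(\mu^*\otimes1)\,\Psi_{\Gamma',G'}(\Phi)\,=\,(1\otimes\alpha^*)\,\Psi_{\Gamma,G}(\Phi\circ\lambda_*).
\]
This is the asserted naturality. Invariance is the case where $\alpha$ is an automorphism and $\lambda$ an inner automorphism.

Finally, let $\iota_\xi$ be contraction with the vector field on $Y$ induced by $\xi\in\gfrak$. It is an odd derivation that is linear over functions, so it commutes with $\Gamma$ and with $\Phi$. Since $e_\gamma$ is equivariant for conjugation, $\iota_\xi\theta_\gamma=\xi-\gamma\cdot\xi$. This is a coboundary. Hence $\iota_\xi\Theta=0$, and so $\iota_\xi\Phi(\Theta^n)=0$.
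\end{proof}

\subsection{Comparison with a family}

\begin{proposition}\label{prop:comparison}
The homomorphism $\Psi_{\Gamma,G}$ satisfies \textup{(iv)}.
\end{proposition}

\begin{proof}
We have $\rho^*\theta_\gamma=u_\gamma$. So Lemma \ref{lemma:periods} says that $\At_s=\kappa^*(\rho^*\Theta)_s$, where $(\rho^*\Theta)_s\in T^*_sS\otimes H^1(\Gamma,\Ad\rho_s)$ is the value of $\rho^*\Theta$ at $s$. Pull-back along $\rho$, evaluation at $s$ and $\kappa^*$ all commute with cup products and with $\Phi$. Hence $\Phi(\At_s^{\,n})=\kappa^*(\rho^*\Phi(\Theta^n))_s$ for every $s$, which by \eqref{eqn:relCW} is the assertion.
\end{proof}

\subsection{Closedness}\label{subsect:closed}

Let $n\ge1$. As $\Phi$ is symmetric, we may compute in the algebra $\Omega^\pt(Y)\otimes\sym\gfrak$. There the $\theta_\gamma$ anticommute, $\gfrak$-valued $2$-forms are central, and $d$ is an odd derivation. Given $\gamma_0,\dots,\gamma_n$, we abbreviate $\theta_{\gamma_i}$ to $x_i$ and put
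\begin{equation}\label{eqn:v}
v(\gamma_0,\dots,\gamma_n)\,:=\,\prod_{i=1}^n(x_i-x_{i-1})\,=\,\prod_{i=1}^n(x_i-x_0)\,=\,\sum_{k=0}^n(-1)^kx_0\cdots\widehat{x_k}\cdots x_n,
\end{equation}
the products being taken in increasing order. We use the same formula for tuples of any length, so that $v(\gamma_0)=1$. The first expression shows that $v$ is equivariant and that $\omega=\Phi(v)$, and the last one shows that $\delta v=0$. We also put
\[
q(\gamma,\gamma')\,:=\,\tfrac12[\theta_{\gamma'}-\theta_\gamma,\,\theta_{\gamma'}-\theta_\gamma].
\]
This is equivariant, \emph{symmetric} in $\gamma$ and $\gamma'$, and zero when $\gamma=\gamma'$. By \eqref{eqn:MC} we have $q(1,\gamma)=d\theta_\gamma$.

\begin{proposition}\label{prop:closed}
We have $(n+1)\,d\omega=\delta\beta$, where $\beta$ is the $\Omega^{n+1}(Y)$-valued cochain
\[
\beta(\gamma_0,\dots,\gamma_{n-1})\,:=\,\Phi\Big(v(\gamma_0,\dots,\gamma_{n-1})\sum_{i<j}q(\gamma_i,\gamma_j)\Big).
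\]
\end{proposition}

\begin{proof}
Fix $\gamma_0,\dots,\gamma_n$. Write $q_{ij}=q(\gamma_i,\gamma_j)$ and $v_k=(-1)^kv(\gamma_0,\dots,\widehat{\gamma_k},\dots,\gamma_n)$, so that $\sum_kv_k=0$. The Leibniz rule, applied to the second product in \eqref{eqn:v}, gives
\[
dv(\gamma_0,\dots,\gamma_n)\,=\,-\sum_{k=1}^n(dx_k-dx_0)\,v_k\,=\,-\sum_{k=0}^n dx_k\,v_k .
\]
It follows that for each $j=0,\dots,n$,
\begin{equation}\label{eqn:vertex}
d\omega(\gamma_0,\dots,\gamma_n)\,=\,-\sum_{k=0}^n\Phi(q_{jk}v_k).
\end{equation}
Indeed, neither side changes when all the $\gamma_i$ are multiplied on the left by the same element of $\Gamma$. So we may assume that $\gamma_j=1$, and then $q_{jk}=dx_k$.

Now sum \eqref{eqn:vertex} over $j$. Let $Q=\sum_{i<j}q_{ij}$, and let $Q_k$ be the part of this sum in which neither index equals $k$. By symmetry $\sum_jq_{jk}=Q-Q_k$. Since $\sum_kv_k=0$, we get
\[
(n+1)\,d\omega(\gamma_0,\dots,\gamma_n)\,=\,\sum_{k=0}^n\Phi\big((Q_k-Q)v_k\big)\,=\,\sum_{k=0}^n\Phi(Q_kv_k)\,=\,(\delta\beta)(\gamma_0,\dots,\gamma_n).\qedhere
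\]
\end{proof}

\begin{corollary}
The homomorphism $\Psi_{\Gamma,G}$ satisfies \textup{(iii)}.
\end{corollary}

\begin{proof}
Constants are closed. For $n\geq 1$, the class of $d\omega$ in $H^n(\Gamma,\Omega^{n+1}(Y))$ is zero by Proposition \ref{prop:closed}. Equivalently, the form $\omega(z)$ is closed for every $n$-cycle $z$ of $\Gamma$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Note that the identity of Proposition \ref{prop:closed} holds on $Y$ itself, with its singularities and nilpotents, and not merely after pull-back to a manifold. For an algebraic group $G$ over a field of characteristic zero, the proofs of Propositions \ref{prop:formal} and \ref{prop:closed} apply unchanged to the representation scheme.

\begin{remark}\label{rem:completion}
The completed tensor product in Theorem \ref{thm:main} cannot be replaced by the algebraic one, even locally on $Y$. Let $\epsilon^2=0$, let $G=\operatorname{SL}_3(\CC[\epsilon])$ and let $\Phi(\xi)$ be the coefficient of $\epsilon$ in $\operatorname{tr}(\xi^2)$. Let $\Gamma\subset\operatorname{SL}_3(\ZZ[t_1^{\pm1},t_2,\epsilon])$ be the group generated by the elementary matrices. It is finitely generated, as the commutator relations between elementary matrices show, and it contains $\diag(r,r^{-1},1)$ for every unit $r$. Specializing $(t_1,t_2)$ gives a map $\rho:\CC^\times\times\CC\to Y$. For $k\ge1$ the commuting elements
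\[
a=\diag(t_1,t_1^{-1},1),\qquad b_k=\diag(1+\epsilon t_2^k,\,1-\epsilon t_2^k,\,1)
\]
define a homomorphism $\ZZ^2\to\Gamma$ and a $2$-cycle $z_k=(1,a,ab_k)-(1,b_k,ab_k)$. Formula \eqref{eqn:omega} gives
\[
\rho^*\omega(z_k)\,=\,4\,t_1^{-1}dt_1\wedge d(t_2^k).
\]
Any homomorphism satisfying (i) and (iv) has these same values, as one sees by restricting to $\ZZ^2$ and taking for $f$ a constant family of elliptic curves. These forms are linearly independent on every nonempty open set, whereas a finite sum of tensors would make them span a space of finite dimension.
\end{remark}

\end{document}
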